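\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\mld}{mld}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cO}{\mathcal O}
\newcommand{\m}{\mathfrak m}
\newcommand{\ep}{\varepsilon}
\newcommand{\wt}{\widetilde}

\newtheorem{mtheorem}[subsection]{Main Theorem}
\newtheorem{mainp}[subsection]{Main Proposition}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{conj}[subsection]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{exa}[subsection]{Example}
\newtheorem{constr}[subsection]{Construction}
\newtheorem{warn}[subsection]{Caution}

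\title{Mld's vs indices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Shokurov's index conjecture predicts that the minimal log discrepancy (mld)
of a klt singularity bounds its Cartier index. We prove an explicit index
inequality for klt pairs with rational boundary, in every dimension and for
every value of the mld. The index is bounded by a polynomial in the
denominator of the mld, the multiplicity of the index one cover, and the
Mather log discrepancy, on that cover, of any one divisor computing the mld.
Behind this is an effective nonvanishing theorem: each multiple of the log
canonical divisor has a local section of small order along such a divisor.
We deduce a finiteness criterion for mld's and a termination criterion for
log flips. The index conjecture itself is not settled, because the
inequality involves the multiplicity and the Mather log discrepancy.
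\end{abstract}

\tableofcontents

\section{Introduction}

Birkar and Shokurov \cite{BS} derived several conjectures of the Log Minimal
Model Program (LMMP) from the LMMP itself, the boundedness of Fano varieties,
and the ascending chain condition (ACC) for minimal log discrepancies
(mld's). Much has been proved since: ACC for lc thresholds \cite{HMX},
boundedness of Fano varieties \cite{B}, termination for klt pairs with big
boundary \cite{Ha}, and, in a recent preprint, semicontinuity of mld's
\cite{L}. ACC for mld's and termination of arbitrary log flips are still
open.

Both problems are about Cartier indices. Mld's of pairs of bounded index form
a discrete set, and the proof of termination in \cite{Ha} starts from the
index bound of \cite{HQZ}. That bound is global and needs bigness. The
expected local bound is as follows (cf.\ \cite{K}, \cite{NS}).

\begin{conj}[Index conjecture]\label{conj}
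Let $(X,B)$ be a klt pair of dimension $d$ with $qB$ integral, and let
$P\in X$. Then the Cartier index of $q(K+B)$ at $P$ is bounded in terms of
$d$, $q$ and $\mld(P,X,B)$.
\end{conj}

It is known for surfaces \cite{CH}, for canonical $3$-folds \cite{K}, for
terminal $3$-fold pairs \cite{HLL}, and for toric pairs with standard
multiplicities \cite{A}. It fails without the klt assumption \cite{NS}.
Our result needs no classification, group action or complete intersection
hypothesis. To state it we attach some numbers to a divisor.

\begin{defn}\label{inv}
Let $(X,B)$ be a pair with $qB$ integral, let $P\in X$ be a point of
codimension $c\ge1$, and let $r$ be the Cartier index of $L=q(K+B)$ at $P$.
Near $P$ we have the \emph{index one cover}
$$
\wt X=\Spec R\to X,\qquad R=\bigoplus_{j\in\Z/r}R_j,\quad R_j\cong H^0(X,\cO(jL)).
$$
It has a single point $\wt P$ over $P$. Let $\m$ be the maximal ideal of its
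local ring, and let $e$ be the multiplicity of that ring.

Let $E$ be a prime divisor over $X$ with centre $P$. Choose a divisor $\wt E$
above $E$ on a resolution $g\colon Y\to\wt X$, with ramification index $n$
over $E$. Put $v=\frac1n\ord_{\wt E}$ and
$$
\hat a=\tfrac1n\big(1+\ord_{\wt E}\mathrm{Jac}_g\big),\qquad
M=\max\{1,q\hat a\},\qquad \delta=v(\m).
$$
Here $\mathrm{Jac}_g\cdot\omega_Y$ is the image of
$g^*\Omega^d_{\wt X}\to\omega_Y$. Thus $\hat a$ is the \emph{Mather log
discrepancy} \cite{dFEI} of $v$.
\end{defn}

If $N$ is the denominator of $q\,a(E,X,B)$, then $\delta\ge1/N$; see
Construction \ref{cover}.

\begin{mtheorem}\label{main}
In the notation of Definition \ref{inv}, suppose that $(X,B)$ is lc and
$\wt X$ is Cohen--Macaulay near $P$; both hold if $(X,B)$ is klt. Suppose
that $a(E,X,B)=\mld(P,X,B)$. Then:

{\rm (i)} for every integer $j$ there is an effective Weil divisor $D$ with
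$D\sim jq(K+B)$ near $P$ and
$$\mult_ED\le 20M\lceil\log_2r\rceil^2;$$

{\rm (ii)} the index satisfies
$$r\le e\,\big(1+20M\delta^{-1}\lceil\log_2r\rceil^2\big)^c;$$

{\rm (iii)} if $\cO_{\wt X,\wt P}$ is generated as an $\cO_{X,P}$-algebra by
homogeneous elements lying in $p$ different degrees, then
$$r\le\lceil16M\delta^{-1}\rceil^p.$$
\end{mtheorem}

The proof is given in Section 5. By (ii), $r$ is at most a polynomial in
$e$, $M$ and $N$ which depends only on $c$.

\begin{cor}\label{finite}
Fix $d,q$ and a real number $C$. Consider points $P$ on $d$-dimensional klt
pairs with $qB$ integral, such that $e\le C$ and the mld at $P$ is computed
by some divisor with $\hat a\le C$.

{\rm (i)} Conjecture \ref{conj} holds for these points.

{\rm (ii)} Among those for which the divisor also has $\delta\ge1/C$, the
indices are bounded and the mld's form a finite set.
\end{cor}

\begin{proof}
Theorem \ref{main} (ii) bounds $r$ in both cases. The mld lies in
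$\frac1{qr}\Z$, and in $[0,\hat a]$ by Lemma \ref{disc}.
\end{proof}

Over a given cover, the dependence on the divisor disappears.

\begin{cor}
Let $z\in Z$ be a closed point of a $d$-dimensional Gorenstein canonical
variety. There is a constant $C$ with the following property. If the index
one cover of a klt singularity $P\in X$ (with $B=0$, $q=1$) is analytically
isomorphic to $z\in Z$, and $N$ is the denominator of $\mld(P,X,0)$, then
$$r\le C\,N^d(1+\log N)^{2d}.$$
\end{cor}

\begin{proof}
Let $\mathfrak n\cdot\omega_Z$ be the image of $\Omega_Z^d\to\omega_Z$, and
let $\lambda\in(0,\infty]$ be the lc threshold of $\mathfrak n$ at $z$. Put
$a=\mld(P,X,0)$ and $b=\mld(z,Z,0)$. By \cite[proof of 5.20]{KM}, $a\le b$,
and $a$ is the log discrepancy of $v$ on $Z$. Hence
$\hat a=a+v(\mathfrak n)\le b(1+1/\lambda)$. Apply Theorem \ref{main} (ii).
\end{proof}

\begin{cor}\label{flips}
Let $(X_i,B_i)\dashrightarrow(X_{i+1},B_{i+1})$ be a sequence of log flips of
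projective klt pairs with $qB_i$ integral. For each $i$, choose a divisor of
least log discrepancy among those with centre in the flipping locus of
$X_i$. If the corresponding numbers $e$, $\hat a$ and $\delta^{-1}$ are
bounded, then the sequence terminates.
\end{cor}

This is proved in Section 5. It is the only statement which uses \cite{L}.

\begin{warn}
These results fall short of Conjecture \ref{conj}, of ACC for mld's, and of
termination in general. By analogy with \cite{MN} one might hope that some
divisor computing the mld always has bounded $\hat a$. This is false; see
Example \ref{neck}.
\end{warn}

The idea comes from the toric case, due to Lawrence \cite{La}, Borisov
\cite{Bo} and Ambro \cite{A}. There a large index gives a short lattice
vector, and one moves the divisor along it to lower its log discrepancy.
In general there is no torus with which to move a divisor. We show that the
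grading of $R$ by $\Z/r$ can replace the torus modulo a high power of a
parameter, and that the error can be corrected. For this we use twisted arcs
in the style of Denef and Loeser \cite{DL}, Newton's method as in Elkik
\cite{E}, and the classical Noether different (cf.\ \cite{AG}). The Fourier
argument in Lemma \ref{fourier} is of the kind used by Bogolyubov and Ruzsa
\cite{R}.

\subsection*{Notation and terminology}

We work over $\C$ and follow \cite{KM}. A pair $(X,B)$ is a normal variety of
dimension $d$ with a $\Q$-boundary such that $K+B$ is $\Q$-Cartier. We write
$a(E,X,B)$ for the log discrepancy. Points need not be closed, and
$\mld(P,X,B)$ is taken over the divisors whose centre has generic point $P$.
For a $\Q$-Cartier divisor $D$, $\mult_ED$ is the multiplicity of $E$ in the
pullback of $D$. The distance from a real number $\alpha$ to $\Z$ is
$\|\alpha\|$. For $x=(x_1,\dots,x_d)$ we put
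$dx=dx_1\wedge\dots\wedge dx_d$.

\section{Twisted arcs and mld's}

We keep the notation of Definition \ref{inv}, and assume that $(X,B)$ is lc.

\begin{constr}[The cover]\label{cover}
Let $K=\dv\omega$ for a rational $d$-form $\omega$. Shrink $X$ so that it is
affine and $rL=\dv\gamma$ for a rational function $\gamma$. Put
$\rho=\gamma^{1/r}$. By the minimality of $r$, the field $\C(X)(\rho)$ has
degree $r$ over $\C(X)$. The ring $R$ is the integral closure of
$R_0=\cO(X)$ in this field, and
$$R_j=\{f\rho^j\mid f\in\C(X)^*,\ \dv f+jL\ge0\}\cup\{0\}.$$
For $j\ne0$ the divisor $jL$ is not principal at $P$, so the $r$-th power of
every element of $R_j$ vanishes at $P$. Hence $\wt P$ is the only point over
$P$, it has the same residue field as $P$, and $\m$ is a homogeneous ideal
containing $R_j$ for all $j\ne0$.

The cover is \'etale in codimension one. Let $\wt B$ be the pullback of $B$.
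If $(X,B)$ is klt, then $(\wt X,\wt B)$ is klt and $\wt X$ is
Cohen--Macaulay \cite[5.20, 5.22]{KM}. The form
$$\sigma=\omega^{\otimes q}/\rho$$
has divisor $-q\wt B$ on $\wt X$. For homogeneous $x_1,\dots,x_d\in R$ with
$dx\ne0$, define $J_x$ by $(dx)^{\otimes q}=J_x\sigma$. Then
\begin{equation}\label{J}
\dv J_x=q\dv(dx)+q\wt B\ge\dv(dx)\ge0,\qquad
\deg J_x=1+q\sum_l\deg x_l .
\end{equation}
In particular $J_x\in R$.

Finally, $q\,a(E,X,B)=q(1+\ord_E\omega)-v(\rho)$. So $v$ takes values in
$\frac1N\Z$ on homogeneous elements, and $\delta\ge1/N$.
\end{constr}

\begin{constr}[The arc of $E$]
The completion of $\C(X)$ at $E$ is isomorphic over $\C$ to $\C(E)((t))$. Let
$\kappa$ be obtained from $\C(E)$ by adjoining an $r$-th root of the leading
coefficient of $\gamma$, and put
$$\cO=\kappa[[t^{1/r}]],\qquad \ord t=1.$$
A choice of $\gamma^{1/r}$ in $\kappa((t^{1/r}))$ gives an embedding
$\varphi_E\colon R\to\cO$. We make the choice for which
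$\ord\circ\,\varphi_E=v$.

Fix a transcendence basis $\xi_1,\dots,\xi_{d-1}$ of $\kappa$ over $\C$. Let
$D_i=\partial/\partial\xi_i$ act on $\cO$ coefficientwise, and let
$D_0=t\,\partial/\partial t$. None of these derivations lowers the order of a
series.
\end{constr}

\begin{defn}
Let $\theta\in\frac1r\Z/\Z$. A $\C$-algebra homomorphism $\varphi$ from a
$\Z/r$-graded ring to $\cO$, or to some $\cO/(t^m)$, has \emph{type} $\theta$
if the images of elements of degree $j$ involve only exponents in
$j\theta+\Z$. A \emph{twisted arc through $P$} is a homomorphism
$\varphi\colon R\to\cO$ of some type which maps the closed point of
$\Spec\cO$ to $\wt P$. We put
$$W_\varphi(x)=\det\big(D_i\varphi(x_l)\big)_{0\le i\le d-1,\ 1\le l\le d}.$$
\end{defn}

For example, $\varphi_E$ is a twisted arc through $P$ of type $v(\rho)$.

\begin{lem}\label{disc}
Let $\varphi$ be a twisted arc through $P$, and let $x_1,\dots,x_d\in R$ be
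homogeneous with $W_\varphi(x)\ne0$. Then $\varphi$ is injective, and
$$\mld(P,X,B)\le\ord W_\varphi(x)-\tfrac1q\ord\varphi(J_x).$$
For $\varphi=\varphi_E$ the right side equals $a(E,X,B)$. Moreover, $\hat a$
is the minimum of $\ord W_{\varphi_E}(x)$ over homogeneous $x$.
\end{lem}

\begin{proof}
By the Jacobian criterion the $\varphi(x_l)$ are algebraically independent.
As $R$ is a domain of dimension $d$, the map $\varphi$ is injective and
extends to the function field. Define the order of a pluricanonical form by
$$\ord_\varphi\big(f(dx)^{\otimes k}\big)=\ord\varphi(f)+k\ord W_\varphi(x).$$
By the chain rule, any transcendence basis can be used in place of $x$. The
right side of the inequality in the lemma is $\frac1q\ord_\varphi\sigma$.

Since $\varphi$ has a type, $w=\ord\circ\,\varphi$ takes integer values on
$\C(X)$. Take a log resolution $Y\to X$ of $(X,B)$ and of the ideal of
$\overline{\{P\}}$, and let $y\in Y$ be the centre of $w$. Choose regular
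functions $z_1,\dots,z_d$ near $y$ such that $dz$ generates $\omega_Y$ and the
components of the simple normal crossing divisor through $y$ are
$E_l=(z_l=0)$, $l\le k$. Put $a_l=a(E_l,X,B)\ge0$. Up to a unit at $y$,
$$\sigma^{\otimes r}=\prod_{l\le k}z_l^{qr(a_l-1)}\,(dz)^{\otimes qr}.$$
The $l$-th column of $W_\varphi(z)$ has order at least $w(z_l)$. Hence
$$\tfrac1q\ord_\varphi\sigma\ge\sum_{l\le k}a_l\,w(z_l).$$
The point $y$ lies over $P$, so one of the $E_l$ has centre $P$. For this one
$a_l\ge\mld(P,X,B)$ and $w(z_l)\ge1$. This proves the inequality.

Now let $\varphi=\varphi_E$, and choose coordinates $z$ at the generic point
of $\wt E=(z_1=0)$. The residues $\bar z_2,\dots,\bar z_d\in\kappa$ are
algebraically independent. If $\varphi(z_1)=\beta t^{1/n}+\cdots$, then
$$W_\varphi(z)=\tfrac\beta n\det(D_i\bar z_l)_{i\ge1,\,l\ge2}\;t^{1/n}+\cdots$$
has order exactly $1/n$. Therefore
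$$\tfrac1q\ord_\varphi\sigma=\tfrac1na(\wt E,\wt X,\wt B)=a(E,X,B),\qquad
\ord W_\varphi(x)=\tfrac1n+v(dx/dz).$$
The minimum of the last expression over $x\in R^d$ is $\hat a$. By
multilinearity it is attained on homogeneous elements.
\end{proof}

\begin{exa}\label{neck}
Let $k$ be even and $\wt X=(xy=z^{2k})\subset\mathbb A^4_{x,y,z,w}$. The
involution $(x,y,z,w)\mapsto(y,x,-z,-w)$ fixes only the origin, and changes
the sign of $\sigma=d(x-y)\wedge dz\wedge dw/(x+y)$. So $\wt X$ is the index
one cover of the quotient $P\in X$, and $r=e=2$. With $\kappa=\C(\xi_1,\xi_2)$,
consider the twisted arc
$$z=t^{1/2},\quad w=\xi_1t^{1/2},\quad x-y=\xi_2t^{(k+1)/2},\quad
x+y=t^{k/2}(4+\xi_2^2t)^{1/2}.$$
The first part of the proof of Lemma \ref{disc} gives $\mld(P,X,0)\le3/2$.
The mld of $\wt X$ at the origin is at least $2$, because $(\wt X,(w=0))$ is
plt of index one. So every divisor computing the mld of $X$ is ramified in
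the cover, and its valuation $v$ is invariant under the involution. Then
$v(x)=v(y)=k\,v(z)\ge k/2$. Any three of the four coordinates include $x$ or
$y$, so $\hat a\ge k/2$.
\end{exa}

\section{Lifting of arcs}

From now on we shrink $X$ so that $R$ is Cohen--Macaulay. Write $R=S/I$,
where $S=\C[T_1,\dots,T_k]$ is $\Z/r$-graded with homogeneous variables and
$I$ is homogeneous.

Newton's method is usually controlled by the minors of the Jacobian matrix of
$I$, whose orders depend on the embedding dimension. The next lemma allows us
to use $J_x$ instead.

\begin{lem}\label{diff}
Let $x\in R^d$ with $dx\ne0$, and let $0\ne J\in R$ with
$\dv J\ge\dv(dx)$. For every $R$-module $Q$ and every $R$-linear map
$\lambda\colon I/I^2\to Q$, there is a $\C$-derivation
$\partial\colon S\to Q$ whose restriction to $I$ is $J\lambda$.
\end{lem}

\begin{proof}
Step 1. \emph{We can assume that the $x_l$ are linear forms in the $T_i$ and
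that $R$ is finite over $A=\C[x]$.}
A general $d$-tuple $y$ of linear forms is a Noether normalization. Since
$dy$ is multilinear in $y$, the forms $dy$ for such tuples generate
$\Omega_R^d$. Write $dx=\sum g_\alpha\,dy_\alpha$ with $g_\alpha\in R$, and put
$J_\alpha=J\,dy_\alpha/dx$. Then $\dv J_\alpha\ge\dv(dy_\alpha)\ge0$ and
$J=\sum g_\alpha J_\alpha$. The elements $J$ for which the conclusion holds
form an ideal, so it is enough to treat each $J_\alpha$.

Step 2. \emph{There are $b_i,f_i\in R$ such that}
\begin{equation}\label{casimir}
\sum b_if_i=J,\qquad \sum gb_i\otimes f_i=\sum b_i\otimes gf_i
\ \text{ in }R\otimes_AR\ \text{ for all }g\in R.
\end{equation}
As $R$ is Cohen--Macaulay, it is projective, hence free, over $A$. Let $b_i$
be a basis. Let $b_i^*$ be the basis of the fraction field of $R$ which is
dual to it for the trace form over $\C(x)$. By Dedekind's theorem on the
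different, $\dv b_i^*\ge-\dv(dx)$. So $f_i=Jb_i^*$ lies in the normal ring
$R$.

We have $\Tr(g)=\sum\Tr(gb_ib_i^*)$ for all $g$, so $\sum b_ib_i^*=1$. The
tensors $\sum gb_i\otimes b_i^*$ and $\sum b_i\otimes gb_i^*$ are equal,
because under the trace form both represent multiplication by $g$. Since
$R\otimes_AR$ has no $A$-torsion, this gives (\ref{casimir}).

Step 3. \emph{Construction of $\partial$.}
Choose an $A$-linear section $\tau\colon R\to S$, and put
$$\chi(g,h)=\lambda\big(\tau(g)\tau(h)-\tau(gh)\big),\qquad
\eta(g)=\sum b_i\,\chi(f_i,g).$$
The map $\chi$ is $A$-bilinear, and associativity in $S$ gives
$$\chi(fg,h)-\chi(f,gh)+h\chi(f,g)=f\chi(g,h).$$
Together with (\ref{casimir}), this yields
\begin{align*}
g\eta(h)-\eta(gh)+h\eta(g)
&=\sum b_i\big(\chi(f_ig,h)-\chi(f_i,gh)+h\chi(f_i,g)\big)\\
&=J\chi(g,h).
\end{align*}
For $F\in S$ with image $\bar F\in R$, put
$\beta(F)=\lambda(F-\tau(\bar F))$. Then
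$$\beta(FG)=\bar F\beta(G)+\bar G\beta(F)+\chi(\bar F,\bar G).$$
Hence $\partial F=J\beta(F)+\eta(\bar F)$ is a derivation. It equals
$J\lambda$ on $I$.
\end{proof}

\begin{prop}[Lifting]\label{lift}
Let $J$ be as in Lemma \ref{diff}, and let $\psi\colon R\to\cO/(t^m)$ be a
homomorphism of type $\theta$. Suppose that $\ep=\ord\psi(J)$ satisfies
$2\ep<m$. Then there is a homomorphism $\varphi\colon R\to\cO$ of type
$\theta$ with $\varphi\equiv\psi$ modulo $t^{m-\ep}$.
\end{prop}

\begin{proof}
Lift $\psi$ to a homomorphism $\Psi\colon S\to\cO$ of type $\theta$, and lift
$J$ to $J'\in S$. Then $\Psi(I)\subset(t^m)$ and $\ord\Psi(J')=\ep$. The module
$Q=(t^{m-\ep})/(t^{2m-\ep})$ is killed by $t^m$, so it is an $R$-module through
$\psi$. Apply Lemma \ref{diff} to the map $\lambda\colon I/I^2\to Q$ given by
$\lambda(F)=\Psi(F)/\Psi(J')$. Lifting the elements $\partial T_i$, we get
$\zeta_i\in(t^{m-\ep})$ such that
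$$\sum_i\Psi(\partial F/\partial T_i)\,\zeta_i\equiv\Psi(F)\pmod{t^{2m-\ep}}
\qquad\text{for all }F\in I.$$
Keep in $\zeta_i$ only the terms with exponents in $\theta\deg T_i+\Z$. The
congruences remain true for homogeneous $F$, and hence for all $F\in I$.

Define $\Psi'$ by $\Psi'(T_i)=\Psi(T_i)-\zeta_i$. It has type $\theta$ and
agrees with $\Psi$ modulo $t^{m-\ep}$. So $\Psi'(J')$ still has order $\ep$.
By Taylor's formula $\Psi'(I)\subset(t^{m'})$, where $m'=2m-2\ep$. Since
$m'-2\ep=2(m-2\ep)$, the process can be repeated, and it converges
$t$-adically. The limit vanishes on $I$ and gives $\varphi$.
\end{proof}

\section{Short characters}

We now assume all the hypotheses of Theorem \ref{main}, and put
$a=a(E,X,B)=\mld(P,X,B)$. For $j\in\Z/r$ define
$$\nu(j)=\min\{v(f)\mid 0\ne f\in R_j\}.$$
Then $\nu(0)=0$ and $0\le\nu(j+j')\le\nu(j)+\nu(j')$. Localizing at $P$ does not
change $\nu$.

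\begin{defn}
An element $h\in\Z/r$, viewed as a character of $\Z/r$, is \emph{short} if
$$\Big\|\frac{hj}r\Big\|\le\frac{\nu(j)}{16M}\qquad\text{for all }j\in\Z/r.$$
\end{defn}

\begin{mainp}\label{short}
The only short element is $h=0$.
\end{mainp}

\begin{proof}
Suppose that $h\ne0$ is short, and put $\varphi=\varphi_E$. For
$s\in\{\pm1,\pm2\}$, let $u_s(j)\in(-\frac12,\frac12]$ represent $shj/r$
modulo $\Z$. For a nonzero $f\in R_j$ we write $u_s(f)=u_s(j)$, and we put
$u=u_1$. Then
\begin{equation}\label{small}
|u_s(f)|\le\frac{v(f)}{8M},\qquad\text{and}\qquad
u_s(f)=s\,u(f)\ \text{ if }v(f)\le M.
\end{equation}
By Lemma \ref{disc} there are homogeneous $x_1,\dots,x_d$ with
$\ord W_\varphi(x)=\hat a$. Put $J=J_x$. Then
\begin{equation}\label{orders}
\sum_l v(x_l)\le\hat a\le M,\qquad v(J)=q(\hat a-a)\le M.
\end{equation}

Step 1. \emph{The linear map $\psi_s\colon R\to\cO$ given on homogeneous
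elements by
$$\psi_s(f)=t^{u_s(f)}\varphi(f)$$
is a ring homomorphism modulo $t^{3M}$.}

By (\ref{small}) and $M\ge1$, we have $\ord\psi_s(f)\ge\frac78v(f)$. In
particular $\psi_s(f)\in\cO$. Let $f,g$ be nonzero and homogeneous. If
$v(fg)\ge\frac{24}7M$, then both $\psi_s(f)\psi_s(g)$ and $\psi_s(fg)$ vanish
modulo $t^{3M}$. Otherwise $|u_s(f)|+|u_s(g)|<\frac37<\frac12$. Then
$u_s(fg)=u_s(f)+u_s(g)$, and $\psi_s(fg)=\psi_s(f)\psi_s(g)$.

This homomorphism has type $v(\rho)+sh/r$, and it agrees with $\varphi$ on
$R_0$.

Step 2. \emph{There is a twisted arc $\varphi_s$ through $P$ such that every
value of $\varphi_s-\psi_s$ has order at least $\frac{15}8M$.}

By (\ref{small}) and (\ref{orders}),
$$\ep=\ord\psi_s(J)=v(J)+s\,u(J)\le\tfrac98M.$$
In view of (\ref{J}), Proposition \ref{lift} applies with $m=3M$ and gives
$\varphi_s$. On $R_0$ it agrees with $\varphi$ modulo the maximal ideal, so it
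passes through $P$. Note also that $\ord\varphi_s(J)=v(J)+s\,u(J)$.

Step 3. \emph{Put $U=\sum_lu(x_l)$. For all but at most one of the four
values of $s$, we have $\ord W_{\varphi_s}(x)\le\hat a+sU$.}

For $i\ge1$ the derivation $D_i$ commutes with multiplication by powers of
$t$, while $D_0(t^\alpha f)=t^\alpha(D_0f+\alpha f)$. Therefore
$$\det\big(D_i\psi_s(x_l)\big)=t^{sU}\big(W_\varphi(x)+sW'\big),$$
where $W'$ is obtained from $W_\varphi(x)$ by replacing the row of $D_0$ with
the row $(u(x_l)\varphi(x_l))_l$. The coefficient of $t^{\hat a}$ in
$W_\varphi(x)+sW'$ is an affine function of $s$ which is nonzero at $s=0$. So
it vanishes for at most one $s$. For the other values, the determinant has
order at most $\hat a+sU\le\frac98M$. By Step 2 it differs from
$W_{\varphi_s}(x)$ by a series of order at least $\frac{15}8M$. This proves
the claim.

Step 4. \emph{Contradiction.}
For the values of $s$ given by Step 3, Lemma \ref{disc} and (\ref{orders})
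yield
$$a\le\hat a+sU-\tfrac1q\big(v(J)+s\,u(J)\big)=a+s\mu,
\qquad \mu=U-\tfrac1qu(J).$$
By the formula for $\deg J$ in (\ref{J}), $q\mu\equiv-h/r$ modulo $\Z$. Hence
$\mu\ne0$. Thus $s\mu<0$ for two of the four values of $s$, and Step 3 allows
at least one of these two. This is absurd.
\end{proof}

The next lemma turns the absence of short elements into a bound on $\nu$.

\begin{lem}\label{fourier}
We have $\nu(j)\le20M\lceil\log_2r\rceil^2$ for all $j$.
\end{lem}

\begin{proof}
We can assume that $r\ge2$. Let $\Sigma=\{j\mid\nu(j)\le8M\}$. It contains $0$.

We claim that for each $h\ne0$ there is $j\in\Sigma$ with
$\|hj/r\|>\frac14$. By Proposition \ref{short} there is $j_0$ such that
$\alpha=\|hj_0/r\|>\nu(j_0)/(16M)$. Put $m=\lfloor1/(2\alpha)\rfloor$ and
$j=mj_0$. Then $\frac14<m\alpha\le\frac12$, so $\|hj/r\|=m\alpha$. Also
$\nu(j)\le m\nu(j_0)\le16Mm\alpha\le8M$. This proves the claim.

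Let $\Sigma_k$ be the set of sums of $k$ elements of $\Sigma$, with
$\Sigma_0=\{0\}$. These sets increase, and they have at most $r$ elements. So
for some $k\le\log r/\log\frac43\le\frac52\log_2r$ we have
$|\Sigma_{k+1}|\le\frac43|\Sigma_k|$. Put $A=\Sigma_k$ and
$$\widehat A(h)=\sum_{j\in A}\exp(2\pi i\,hj/r).$$
For $j\in\Sigma$, both $A$ and $A+j$ lie in $\Sigma_{k+1}$. So their symmetric
difference has at most $\frac23|A|$ elements, and
$$|1-\exp(2\pi i\,hj/r)|\cdot|\widehat A(h)|\le\tfrac23|A|.$$
If $h\ne0$, the claim lets us make the first factor larger than $\sqrt2$.
Hence $|\widehat A(h)|\le\frac12|A|$.

Let $l=\lceil\log_2r\rceil$. The number of ways to write a given $j$ as a sum
of $l$ elements of $A$ is
$$\frac1r\sum_h\widehat A(h)^l\exp(-2\pi i\,hj/r)\ \ge\
\frac{|A|^l}r\Big(1-\frac{r-1}{2^l}\Big)>0.$$
So $j\in\Sigma_{kl}$, and $\nu(j)\le8Mkl\le20Ml^2$.
\end{proof}

\section{Proof of Main Theorem}

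\begin{proof}[Proof of Main Theorem \ref{main}]
Put $H=20M\lceil\log_2r\rceil^2$. By Lemma \ref{fourier}, for every $j$ there
is a nonzero $f_j\in R_j$ with $v(f_j)\le H$.

(i) The divisor $D=\frac1r\dv(f_j^r)$ on $X$ is integral and effective. It is
linearly equivalent to $jL$, and $\mult_ED=v(f_j)$.

(ii) Put $k=\lfloor H/\delta\rfloor+1$ and $\wt\cO=\cO_{\wt X,\wt P}$. No $f_j$
lies in $\m^k$. So all $r$ graded pieces of $\wt\cO/\m^k$ are nonzero, and this
ring has length at least $r$ over $\cO_{X,P}$. Its length over $\wt\cO$ is the
same, because the residue fields agree.

Let $\mathfrak q$ be a minimal reduction of $\m$. Since $\wt\cO$ is
Cohen--Macaulay with infinite residue field, $\mathfrak q$ is generated by a
regular sequence of length $c$ and has colength $e$. Therefore
$$r\le\operatorname{length}(\wt\cO/\mathfrak q^k)=e\binom{k+c-1}c\le e\,k^c.$$

(iii) Let $j_1,\dots,j_p$ be the degrees of the generators. We can assume
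that they are nonzero, so that $\nu(j_i)\ge\delta$. Put
$k=\lceil16M/\delta\rceil$ and suppose that $r>k^p$. Divide
$(\mathbb R/\Z)^p$ into $k^p$ cubes of side $1/k$. Two different elements of
$\Z/r$ give points $(hj_i/r)_i$ in the same cube. Their difference $h\ne0$
satisfies
$$\|hj_i/r\|\le1/k\le\nu(j_i)/(16M)\qquad\text{for all }i.$$
For each $j$, the value $\nu(j)$ is attained by a monomial of degree $j$ in
the generators. So $h$ is short, by the triangle inequality. This contradicts
Proposition \ref{short}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{flips}]
Let $\Phi_i\subset X_i$ be the flipping locus, and let $a_i$ be the log
discrepancy of the chosen divisor. By Corollary \ref{finite} (ii) the $a_i$
take finitely many values. The rest is Shokurov's argument \cite{S}, which we
recall. We use two facts. The mld is lower semicontinuous on closed points
\cite[Theorem 1.1]{L}. The mld at a general closed point of a subvariety
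$V$ is the mld at its generic point plus $\dim V$ (Ambro; see
\cite[Remark 2.3]{L}).

Suppose that the sequence is infinite. After dropping finitely many flips,
there are $a$ and $m$ such that $a_i\ge a$ for all $i$, and infinitely many
$\Phi_i$ contain a point of dimension $m$ with mld $a$. Let $V_i\subset X_i$ be
the closure of the set of points of dimension $m$ with mld $\le a$. By the two
facts above, every point of dimension $m$ in $V_i$ has mld $\le a$.

Every point of the flipped locus in $X_{i+1}$ has mld $>a$
\cite[3.38]{KM}. Hence $V_{i+1}$ is the closure of $V_i^0=V_i\setminus\Phi_i$,
and $V_{i+1}\setminus V_i^0$ has dimension less than $m$.

Let $b(V)$ be the rank of the span of algebraic $m$-cycles in the
Borel--Moore homology of $V$. The localization sequence gives
$b(V_{i+1})=b(V_i^0)\le b(V_i)$. If $V_i\cap\Phi_i$ contains a subvariety of
dimension $m$, then its class is nonzero, as $V_i$ is projective, and it
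restricts to zero on $V_i^0$. So the inequality is strict for infinitely many
$i$, which is impossible.
\end{proof}

\end{document}
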